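\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\I}{\mathcal{I}}

\title{A short proof of the Liouville theorem for the maximal fractional truncated Laplacians in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Galise and Ishii proved that $\I^+_ku+u^p=0$ has no nontrivial nonnegative viscosity supersolution in $\RN_+$ when $0<p<1+\frac{2s}{\bar\gamma+1}$, where $\I^+_k$ is the maximal fractional truncated Laplacian and $|x|^{-\bar\gamma}$ its fundamental solution. We prove this, in the larger range $0<p<1+2s$, by touching the supersolution from below with a Gaussian. No fundamental solution, barrier or strong minimum principle is needed.
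\end{abstract}

\tableofcontents

\section{Introduction}

We study nonnegative viscosity supersolutions of the problem
\begin{equation}\label{P}
\left\{\begin{array}{rl}
\I_k^+ u(x)+u^p(x)=0 & \text{in $\RN_+$}\\
u=0 & \text{in $\RN\backslash\RN_+$,}
\end{array}\right.
\end{equation}
where $\RN_+=\{x\in\RN:\,x_N>0\}$, $N\geq2$, $1\leq k\leq N$ and $p>0$. The operator is built from one dimensional fractional Laplacians. For $s\in(0,1)$ and a unit vector $\xi$, put
$$
\I_\xi u(x)=C_s\int\limits_0^{+\infty}\frac{u(x+\tau\xi)+u(x-\tau\xi)-2u(x)}{\tau^{1+2s}}\,d\tau,
$$
with a constant $C_s>0$ whose value plays no role here. The \emph{maximal $k$-th fractional truncated Laplacian} is
$$
\I^+_ku(x)=\sup\Big\{\sum_{i=1}^k\I_{\xi_i}u(x):\ \xi_1,\ldots,\xi_k\in\RN\ \text{orthonormal}\Big\}.
$$
It acts on the class $\mathcal S$ of Definition \ref{defS}, whose members grow at a rate below $2s$.

\medskip

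Birindelli, Galise and Topp \cite{BGT} introduced these operators and studied the equation in the whole space. They showed that if $k\geq2$, or if $k=1$ and $s<\frac12$, there is a unique $\bar\gamma=\bar\gamma(k,s)\in(0,1)$ such that $\I^+_k|x|^{-\bar\gamma}=0$ for $x\neq0$. For these $k$ and $s$, the main theorem of Galise and Ishii \cite[Theorem 1.1]{GI} states that the nonnegative supersolutions of \eqref{P} vanish in $\RN_+$ whenever
\begin{equation}\label{range}
0<p<1+\frac{2s}{\bar\gamma+1}.
\end{equation}
In the remaining case $k=1$, $s\geq\frac12$, they reach the same conclusion for $0<p<\frac1{1-s}$, see \cite[Theorem 1.2]{GI}.

Their proof, the only one known to us, follows the scheme of Cutr\`i and Leoni \cite{CL,L}. Two regularized powers of $|x|$ are differentiated in $x_N$ and combined into a strict subsolution, which bounds $u$ from below by comparison. A second barrier gives a doubling inequality for the minima of $u$ on balls, and a cut-off argument then contradicts the lower bound. Both barriers rest on the representation formulas of \cite{BGT}, and the strong minimum principle of \cite{BGS} is also used.

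\medskip

We replace all of these steps by one application of the definition of supersolution. Since $\bar\gamma>0$, the range in the following theorem strictly contains \eqref{range}.

\begin{theorem}\label{main}
Let $s\in(0,1)$, $1\leq k\leq N$, and let $u\in LSC(\RN_+)\cap\mathcal S$ be a nonnegative viscosity supersolution of \eqref{P}. If $0<p<1+2s$, then $u\equiv0$ in $\RN_+$.
\end{theorem}

The idea is as follows. A nontrivial $u$ is bounded away from zero on some fixed ball $D$. We touch $u$ from below by a Gaussian at a point $z$ whose distance from $D$ is of order $R$. Since $\I^+_k$ is a supremum, we may aim one direction of the frame from $z$ at $D$. Along that line the kernel is one dimensional, so $D$ contributes at least $cR^{-1-2s}$. Up to logarithms, this gives
$$
u^p(z)+cR^{-1-2s}\leq CR^{-2s}u(z).
$$
Hence $u(z)\geq cR^{-1}$ and $u^{p-1}(z)\leq CR^{-2s}$, which are incompatible for large $R$ if $1\leq p<1+2s$. For $p<1$ the second inequality violates the growth condition. Both bounds hold at the same point, so no doubling inequality is needed.

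The ingredients have precedents. Keeping the nonlocal contribution of the gap between $u$ and a test function is a standard device of regularity theory, see Silvestre \cite{Si} and the half Harnack inequality for supersolutions in Ros-Oton and Serra \cite{RS}. A direction pointing into the set $\{u>0\}$ is used qualitatively in the strong minimum principle of Birindelli, Galise and Schiera \cite{BGS}. For linear operators, Liouville theorems without fundamental solutions were obtained by integrating against test functions in \cite{BDG,KL}. In particular, Lemma \ref{gauss} below is an analogue of the pointwise bound on cut-off functions in \cite{BDG}.

\medskip

Theorem \ref{main} also contains the case $s=\frac12$ of \cite[Theorem 1.2]{GI}, because then $\frac1{1-s}=1+2s$. For completeness we treat $s>\frac12$ as well, by an independent argument. It shows that in this case no restriction on $p>0$ is necessary.

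\begin{theorem}\label{second}
Let $k=1$, $s\in(\frac12,1)$ and $p>0$. Then every nonnegative viscosity supersolution $u\in LSC(\RN_+)\cap\mathcal S$ of \eqref{P} vanishes in $\RN_+$.
\end{theorem}

The reason is that $\RN_+$ contains whole lines, on which one can run the classical proof that nonnegative $s$-superharmonic functions of one variable are constant. The corresponding property of $\I^+_1$ in $\RN$ is proved in \cite{BGT}.

\smallskip

The table compares the resulting lower bounds for the critical exponent $p^\star$, the infimum of those $p>1$ for which \eqref{P} has a nontrivial nonnegative supersolution.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline \textbf{Parameters} & \textbf{Bound in \cite{GI}} & \textbf{Bound proved here}\\
\hline $k\geq2$, or $k=1$ and $s<\frac12$ & $1+\frac{2s}{\bar\gamma+1}$ & $1+2s$\\
\hline $k=1$ and $s=\frac12$ & $2$ & $2$\\
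\hline $k=1$ and $s>\frac12$ & $\frac1{1-s}$ & $+\infty$\\
\hline
\end{tabular}
\end{center}

We do not claim that $1+2s$ is optimal for given $k$ and $s$. The results of \cite{GI} on the minimal operators $\I^-_k$ and on exponents $p\leq0$ are not considered here.

\smallskip

Section \ref{pr} contains the definitions and two elementary computations, one for each theorem. The theorems are proved in Section \ref{proofs}. No result from the literature is used in the proofs.

\bigskip
\noindent
\textbf{Notations.} We write $B_r(x)$ for the open ball with center $x$ and radius $r$, $e_1,\ldots,e_N$ for the canonical basis, and $\chi_D$ for the indicator function of a set $D$. The abbreviation $LSC$ means lower semicontinuous.

\section{Preliminaries}\label{pr}

We work with the function class and the notion of supersolution of \cite{GI}.

\begin{definition}\label{defS}
A function $u:\RN\to\R$ belongs to $\mathcal S$ if it is measurable along every line that meets $\RN_+$ and if, for some $\alpha\in[0,2s)$ and $C>0$,
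\begin{equation}\label{growth}
|u(x)|\leq C(1+|x|)^\alpha\qquad\forall x\in\RN.
\end{equation}
\end{definition}

\begin{definition}\label{defsuper}
Let $u\in LSC(\RN_+)\cap\mathcal S$ satisfy $u\geq0$ in $\RN$. We call $u$ a nonnegative viscosity supersolution of \eqref{P} if the following holds. Whenever $B_r(z)\subseteq\RN_+$ and $\varphi\in C^2(\overline{B_r(z)})$ satisfies $\varphi\leq u$ in $B_r(z)$ and $\varphi(z)=u(z)$, the function $\psi$ equal to $\varphi$ in $B_r(z)$ and to $u$ elsewhere satisfies
\begin{equation}\label{visc}
\I^+_k\psi(z)+u^p(z)\leq0.
\end{equation}
\end{definition}

We shall use that $\I_\xi$ is linear and monotone: if $f\geq g$ on the line $z+\R\xi$ and $f(z)=g(z)$, then $\I_\xi f(z)\geq\I_\xi g(z)$.

\begin{lemma}\label{gauss}
Let $a\in\RN$, $\rho>0$ and $h(x)=e^{-|x-a|^2/\rho^2}$. There is $\Lambda>0$, depending only on $s$, such that for every unit vector $\xi$
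$$
\I_\xi h\geq-\Lambda\rho^{-2s}h\qquad\text{in $\RN$.}
$$
\end{lemma}
\begin{proof}
By the arithmetic-geometric mean inequality and the parallelogram law,
$$
h(x+\tau\xi)+h(x-\tau\xi)\geq2\sqrt{h(x+\tau\xi)\,h(x-\tau\xi)}=2e^{-\tau^2/\rho^2}h(x).
$$
The claim follows with $\Lambda=2C_s\int_0^{+\infty}(1-e^{-\tau^2})\,\tau^{-1-2s}\,d\tau<+\infty$.
\end{proof}

The next lemma is needed only for Theorem \ref{second}. It is known, see \cite[Lemma 3.6]{BGT}, and we include the computation.

\begin{lemma}\label{power}
Let $0<\beta<2s-1$ and $g(x)=|x_1|^\beta$. Then $\I_{e_1}g(x)<0$ whenever $x_1\neq0$.
\end{lemma}
\begin{proof}
Scaling, and then substituting $t\mapsto1/t$ in the region $|t|>1$, we obtain
$$
\frac{\I_{e_1}g(x)}{C_s|x_1|^{\beta-2s}}={\rm P.V.}\int\limits_{-\infty}^{+\infty}\frac{|t|^\beta-1}{|t-1|^{1+2s}}\,dt
=\int\limits_{-1}^{1}\frac{(|t|^\beta-1)(1-|t|^{2s-1-\beta})}{|t-1|^{1+2s}}\,dt<0.
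$$
The substitution does not affect the principal value. Indeed, the truncation points $1-\varepsilon$ and $(1+\varepsilon)^{-1}$ differ by $O(\varepsilon^2)$, and between them the integrand is $O(\varepsilon^{-2s})$.
\end{proof}

\section{Nonexistence results}\label{proofs}

\subsection{Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $u\not\equiv0$ in $\RN_+$. By lower semicontinuity, $u\geq\delta>0$ on some ball $D=B_d(y)$. In what follows $R$ is large, and $c$, $C$ denote positive constants independent of $R$. Set
$$
B=B_{R/2}(Re_N),\qquad\rho=\frac{R}{\log R},\qquad h(x)=e^{-|x-Re_N|^2/\rho^2}.
$$
Then $\overline B\subset\RN_+$ and $B\cap D=\emptyset$.

\medskip
\noindent
\textbf{Step 1: the touching point.} The lower semicontinuous function $(u+R^{-2})/h$ attains its minimum $M>0$ over $\overline B$ at some point $z$. Thus
$$
\varphi=Mh-R^{-2}
$$
satisfies $\varphi\leq u$ in $\overline B$ and $\varphi(z)=u(z)$. Since $h\leq h(Re_N)=1$, condition \eqref{growth} gives
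\begin{equation}\label{upper}
u(z)\leq M\leq u(Re_N)+R^{-2}\leq CR^\alpha.
\end{equation}
Outside $B$ we have $h\leq R^{-\frac14\log R}$, so $Mh<R^{-2}$ and $\varphi<0$ there. As $u\geq0$, it follows that $z\in B$ and that
\begin{equation}\label{gap}
u\geq\varphi+\delta\chi_D\qquad\text{in $\RN$.}
\end{equation}

\noindent
\textbf{Step 2: the choice of the frame.} Take $B_r(z)\subset B$ and let $\psi$ be as in Definition \ref{defsuper}. By \eqref{gap}, $\psi\geq\varphi+\delta\chi_D$ in $\RN$, with equality at $z$. Since $Mh(z)=u(z)+R^{-2}$, Lemma \ref{gauss} yields, for every unit vector $\xi$,
$$
\I_\xi\psi(z)\geq-\Lambda\rho^{-2s}\big(u(z)+R^{-2}\big)+\delta\,\I_\xi\chi_D(z).
$$
The last term is nonnegative, because $\chi_D(z)=0$. For $\xi_1=\frac{y-z}{|y-z|}$, the point $z+\tau\xi_1$ lies in $D$ for $\tau$ in an interval of length $2d$ contained in $(0,2R)$, whence
$$
\I_{\xi_1}\chi_D(z)\geq2d\,C_s(2R)^{-1-2s}.
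$$
Complete $\xi_1$ to an orthonormal set $\xi_1,\ldots,\xi_k$. By \eqref{visc}, $\sum_{i=1}^k\I_{\xi_i}\psi(z)+u^p(z)\leq0$, and therefore
\begin{equation}\label{key}
u^p(z)+cR^{-1-2s}\leq k\Lambda\rho^{-2s}\big(u(z)+R^{-2}\big).
\end{equation}

\noindent
\textbf{Step 3: the contradiction.} The term $\rho^{-2s}R^{-2}$ is $o(R^{-1-2s})$ and can be absorbed in the left-hand side of \eqref{key}. Each of the two terms on the left is then at most $k\Lambda\rho^{-2s}u(z)$, so
$$
u(z)\geq\frac{c}{R(\log R)^{2s}}\qquad\text{and}\qquad R^{2s}u^{p-1}(z)\leq C(\log R)^{2s}.
$$
In the second inequality we insert the first one if $p\geq1$, and \eqref{upper} if $p<1$. This gives
$$
R^{2s-(p-1)}\leq C(\log R)^{2sp}\quad\text{if $p\geq1$},\qquad\quad R^{2s-\alpha(1-p)}\leq C(\log R)^{2s}\quad\text{if $0<p<1$}.
$$
In both cases the exponent of $R$ is positive, since $p<1+2s$ and $0\leq\alpha<2s$. Letting $R\to+\infty$ gives a contradiction.
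\end{proof}

\begin{remark}
The half-space matters only because it contains the balls $\overline B$. Replacing them by $\overline{B_{\sigma R}(Re)}$, with a suitable unit vector $e$ and a small $\sigma>0$, changes the bound on $h$ in Step 1 to $R^{-\sigma^2\log R}$ and leaves the rest as it is. Thus Theorem \ref{main} holds in every open set that contains a nonempty open cone.
\end{remark}

\subsection{Theorem \ref{second}}

\begin{proof}[Proof of Theorem \ref{second}]
Write $x=(x_1,\tilde x)\in\R\times\R^{N-1}$ and suppose that $u(y)>0$ for some $y\in\RN_+$. After a translation along $e_1$ we may assume $y_1=0$. Choose $d\in(0,y_N)$ with $u>0$ in $B_d(y)$, and $L>u(y)/d^2$. With $g$ as in Lemma \ref{power} and $\varepsilon\geq0$, set
$$
T=\{x:\,|\tilde x-\tilde y|\leq d\}\subset\RN_+,\qquad v_\varepsilon(x)=u(x)+L|\tilde x-\tilde y|^2+\varepsilon g(x).
$$
Suppose that $z$ minimizes $v_\varepsilon$ over $T$. Then $L|\tilde z-\tilde y|^2\leq v_\varepsilon(y)=u(y)<Ld^2$, so $z$ is interior to $T$. The function $\varphi(x)=v_\varepsilon(z)-L|\tilde x-\tilde y|^2-\varepsilon g(x)$ equals $u$ at $z$ and lies below $u$ in $T$, in particular on the line $z+\R e_1$. If $\varepsilon=0$ or $z_1\neq0$, it is smooth near $z$, and \eqref{visc} gives $u^p(z)\leq-\I_{e_1}\varphi(z)$. The quadratic term is constant on that line. Hence
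\begin{equation}\label{line}
u^p(z)\leq0\quad\text{if $\varepsilon=0$},\qquad\quad u^p(z)\leq\varepsilon\,\I_{e_1}g(z)<0\quad\text{if $\varepsilon>0$ and $z_1\neq0$.}
\end{equation}

Let $z^0$ minimize $v_0$ over the compact set $T\cap\{x_1=0\}$. For $\varepsilon>0$ the function $v_\varepsilon$ is lower semicontinuous and coercive on $T$, so it attains its minimum. By \eqref{line} this can only happen on $\{x_1=0\}$, where $v_\varepsilon=v_0$. Thus $v_\varepsilon\geq v_0(z^0)$ in $T$. Letting $\varepsilon\to0^+$, we see that $z^0$ minimizes $v_0$ over all of $T$. Then $|\tilde z^0-\tilde y|<d$ and $z^0_1=0$, so $z^0\in B_d(y)$ and $u(z^0)>0$. This contradicts the first inequality in \eqref{line}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG} I. Birindelli, L. Du, G. Galise, \emph{Liouville results for semilinear integral equations with conical diffusion}, arXiv:2406.12720.

\bibitem{BGS} I. Birindelli, G. Galise, D. Schiera, \emph{Maximum principles and related problems for a class of nonlocal extremal operators}, Ann. Mat. Pura Appl. 201 (2022); arXiv:2107.07303.

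\bibitem{BGT} I. Birindelli, G. Galise, E. Topp, \emph{Fractional truncated Laplacians: representation formula, fundamental solutions and applications}, NoDEA Nonlinear Differential Equations Appl. 29 (2022); arXiv:2010.02707.

\bibitem{CL} A. Cutr\`i, F. Leoni, \emph{On the Liouville property for fully nonlinear equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17 (2000), 219--245.

\bibitem{GI} G. Galise, H. Ishii, \emph{Liouville type results for the fractional truncated Laplacians in a half-space}, arXiv:2501.08657.

\bibitem{KL} T. Kim, T. Lee, \emph{Liouville theorems for nonlocal Lane--Emden inequalities with degenerate kernels}, arXiv:2602.13822.

\bibitem{L} F. Leoni, \emph{Explicit subsolutions and a Liouville theorem for fully nonlinear uniformly elliptic inequalities in halfspaces}, J. Math. Pures Appl. 98 (2012), 574--590.

\bibitem{RS} X. Ros-Oton, J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019); arXiv:1610.05666.

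\bibitem{Si} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006), 1155--1174.

\end{thebibliography}

\end{document}
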